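\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\vB}{\check{\mathcal{B}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Gamma factors of simple supercuspidals]{On all twisted gamma factors of a simple supercuspidal representation: odd orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute $\gamma(s,\pi\times\tau,\psi)$ for a simple supercuspidal representation $\pi$ of a split $p$-adic group $SO_{2\ell+1}$, $\ell\geq 2$, and an arbitrary irreducible generic representation $\tau$ of $GL_n$, for every $p$ and every $n$. If $\tau$ is supercuspidal with depth outside $[\frac{1}{2\ell+1},\frac{1}{2\ell-1}]$, the answer is one of two elementary expressions, and both endpoints are optimal. Inside this interval we give an exact formula in terms of local Fourier transforms of the parameter of $\tau$. The proof also improves the twisting theorem of Deligne and Henniart in small depth.
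\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $F$ be a $p$-adic field with residue field $k$ of order $q$. The simple supercuspidal representations of Gross and Reeder \cite{GR10} are the supercuspidal representations of smallest positive depth. Their construction is short and the same for all $p$, so they are a natural place to compute the invariants that enter the local Langlands correspondence.

Let $\pi$ be a simple supercuspidal representation of the split group $SO_{2\ell+1}(F)$, with $\ell\geq2$. For every irreducible generic representation $\tau$ of $GL_n(F)$, the Rankin--Selberg integrals of Soudry \cite{Sou93} define a gamma factor $\gamma(s,\pi\times\tau,\psi)$. Fix a uniformizer $\varpi$, and take $\psi$ of level one. Adrian \cite{Adr16} evaluated these integrals when $\tau=\chi$ is a tamely ramified character of $GL_1$, and found that
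\begin{equation}\label{adrian}
\gamma(s,\pi\times\chi,\psi)=\zeta\,\chi(-a\varpi)\,q^{1/2-s}.
\end{equation}
Here $a\varpi$, with $a\in k^\times$, is the uniformizer and $\zeta$ is the sign that parameterize $\pi$. We write $\pi=\pi_{a,\zeta}$. Adrian used \eqref{adrian} to predict the Langlands parameter $\varphi$ of $\pi$. The prediction was proved by Oi \cite{Oi19} for odd $p$, and by Adrian, Henniart, Kaplan and Oi \cite{AHKO} for all $p$: the parameter $\varphi$ is irreducible, of dimension $2\ell$ and Swan conductor one. Such parameters are described in \cite{AL16,BH14,IT23}.

Knowing $\varphi$ does not by itself evaluate the remaining gamma factors, since $\varphi$ and the parameter of $\tau$ may both be primitive. The theorem of Deligne and Henniart \cite{DH81} evaluates them when $\tau$ is supercuspidal of depth less than $\frac1{4\ell}$ or greater than $\frac1\ell$. In between, the formulas we know of concern particular $\tau$ of depth $\frac{1}{2\ell}$. They come from computations on general linear groups by Paskunas and Stevens \cite{PS08}, Luo and Stevens \cite{LS26}, and Adrian, Horzepa and Luo \cite{AHL26}.

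In this paper we treat every $\tau$. By multiplicativity we may assume that $\tau$ is supercuspidal. Let $\omega_\tau$ be its central character and $\gamma(s,\tau,\psi)$ its Godement--Jacquet factor. Our first result is

\begin{thm}\label{mainA}
Let $\pi=\pi_{a,\zeta}$, and let $\tau$ be a supercuspidal representation of $GL_n(F)$ of depth $d$. Then
\[
\gamma(s,\pi\times\tau,\psi)=
\begin{cases}
\omega_\tau(-a\varpi)\,(\zeta q^{1/2-s})^n & \text{if } d<\frac{1}{2\ell+1},\\[3pt]
\gamma(s,\tau,\psi)^{2\ell} & \text{if } d>\frac{1}{2\ell-1}.
\end{cases}
\]
For every $F$, $\ell$ and $\pi$, the first formula fails for some $\tau$ of depth $\frac1{2\ell+1}$, and the second fails for some $\tau$ of depth $\frac1{2\ell-1}$.
\end{thm}

A positive depth is at least $\frac1n$, so this settles every twist with $n\leq 2\ell-2$.

To describe the remaining depths we need some terms, which are made precise in \S\ref{constants} and \S\ref{fourier}. Let $L=k((t))$. By Deligne's theory of close fields, the parameter $\rho$ of $\tau$ may be viewed as a representation of $W_L$ whenever $d<1$. Laumon's local Fourier transform $\Phi$ is a bijection from the representations of $W_L$ onto those of slopes less than one. It preserves the Swan conductor, and adds one to the reciprocal of the slope. A second transform $\Psi$ acts on representations of slopes greater than one. Finally, $\eta_b$ denotes the Artin--Schreier character attached to $b/t$, and $\lambda_\zeta$ is the unramified character sending Frobenius to $\zeta$.

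\begin{thm}\label{mainB}
Let $\pi$, $\tau$ and $d$ be as above. Put $m=2\ell$ and $\gamma=\gamma(s,\pi\times\tau,\psi)$.
\begin{enumerate}
\item[(i)] If $\frac1{m+1}\leq d<\frac1m$, then, with $\Theta=\det\Phi^{-m}\rho$,
\[
\gamma=\omega_\tau(-a\varpi)\,(\zeta q^{1/2-s})^n\,\Theta(1-at)^{-1}.
\]
\item[(ii)] If $d=\frac1m$, write $\Phi^{1-m}\rho=\Ind_{W_{L'}}^{W_L}(\eta_b\otimes\rho_0)$, where $b\in\bar k^\times$, $L'=k(b)((t))$, and $\rho_0$ has slope less than one. Then, with $\Theta=\det\Phi^{-1}\rho_0$,
\[
\gamma=\begin{cases}
\gamma(s,\tau,\psi)^m\;\Theta\bigl(1-\frac{1}{a(b+t)}\bigr)^{-1} & \text{if } ab\neq1,\\[4pt]
\zeta^{n/m}\,\gamma(s,\tau,\psi)^{m-1}\,\gamma(s,\lambda_\zeta\otimes\rho_0,\psi) & \text{if } ab=1.
\end{cases}
\]
\item[(iii)] If $\frac1m<d<\frac1{m-1}$, then, with $\Theta=\det\Psi\Phi^{1-m}\rho$,
\[
\gamma=\gamma(s,\tau,\psi)^m\,\Theta(1+t/a)^{-1}.
\]
\item[(iv)] If $d=\frac1{m-1}$, let $\eta_{b_1},\dots,\eta_{b_r}$ be the characters, with multiplicity, by which the ramification group $I^1$ acts on $\Phi^{2-m}\rho$. Then
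\[
\gamma=\gamma(s,\tau,\psi)^m\,\psi\Bigl(-a^{-1}\sum_i b_i^{-1}\Bigr).
\]
\end{enumerate}
\end{thm}

In each case the auxiliary data depend on $\tau$ and not on $\pi$. They are defined on the Galois side, and we do not express them through a general Bushnell--Kutzko type. Some datum of this size is needed: in case (i), every function from $k^\times$ to the $p$-power roots of unity occurs as $a\mapsto\Theta(1-at)^{-1}$ (Proposition \ref{universal}). When $\tau$ is simple supercuspidal, of any rank, the formulas become completely explicit (Corollary \ref{simple}). The twists in \cite{LS26,AHL26} belong to case (ii), with $\rho_0$ a tame character.

Theorem \ref{mainA} comes from a statement about arbitrary representations. For a totally wild representation $W$ of $W_F$, let $c_W\in F^\times$ be the element that governs the tame twists of its local constant (Theorem \ref{DH}).

\begin{thm}\label{mainC}
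Let $N\geq2$ be an integer, and let $U$ and $W$ be representations of $W_F$. If all slopes of $U$ are less than $\frac1N$ and all slopes of $W$ are greater than $\frac1N$, then
\[
\gamma(s,U\otimes W,\psi)=\gamma(s,W,\psi)^{\dim U}\det U(c_W)^{-1}.
\]
\end{thm}

Deligne and Henniart prove this identity when the slopes of $W$ exceed twice those of $U$. In Theorem \ref{mainC} the slopes may be arbitrarily close. As one consequence, for every algebraic representation $R$ of $Sp_{2\ell}(\mathbb C)$ and every supercuspidal $\tau$ of depth greater than $\frac1{2\ell-1}$, we have $\gamma(s,(R\circ\varphi)\otimes\rho,\psi)=\gamma(s,\tau,\psi)^{\dim R}$.

Our method is to undo the Fourier transform in both factors of $\varphi\otimes\rho$ at once. Plancherel's identity and Laumon's product formula show how the local constant of a pair changes in this process (Proposition \ref{pairs}). After $2\ell-1$ steps, $\varphi$ has become a character. The idea of using $\Phi$ to change the dimension of a representation while keeping its Swan conductor is Henniart's \cite{Hen88}. The passage from a character to $\varphi$ is the local form of the construction of Kloosterman sheaves by convolution \cite{Ka88}. Local constants have been combined with Fourier transforms in \cite{Lau87,AS10,Det15}, and the constants of certain pairs of transforms are studied in \cite[\S6.3.3]{GL4}.

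The paper is arranged as follows. In \S\ref{constants} we collect the results of Deligne and of Deligne--Henniart that we need, and in \S\ref{ssc} we state what is known about the parameter of $\pi$. In \S\ref{fourier} we recall the local Fourier transform and the product formula. In \S\ref{both} and \S\ref{one} we compute the local constant of a tensor product in which both factors, or just one, are Fourier transforms, and we deduce Theorem \ref{mainC}. The formulas of Theorems \ref{mainA} and \ref{mainB} are proved in \S\ref{computation}. The optimality of the bounds is proved in \S\ref{sharp}.

\section{Notation}\label{notation}

Let $\mathfrak o$ be the ring of integers of $F$ and $\mathfrak p$ its maximal ideal. We embed $k^\times$ in $F^\times$ by Teichm\"uller representatives. The character $\psi$ of $F$ is trivial on $\mathfrak p$ and nontrivial on $\mathfrak o$. We also write $\psi$ for the resulting character of $k$, and for the character $\sum x_it^i\mapsto\psi(x_0)$ of $L=k((t))$. On finite extensions of $k$, and on unramified extensions of $L$, we compose with the trace. Haar measures are self-dual.

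Representations of Weil groups are finite-dimensional, smooth and semisimple. Class field theory sends a geometric Frobenius $\Fr$ to a uniformizer. We write $I$ for the inertia group, $I^r$ for its upper ramification subgroups, and $\Sw$ for the Swan conductor.

The \emph{slope} of an irreducible representation $V$ is $\Sw V/\dim V$. The slopes of a general representation are those of its constituents. For $r>0$, they are all less than $r$ exactly when $I^r$ acts trivially. We call $V$ \emph{tame} if all its slopes are zero, and \emph{totally wild} if none is. If the slopes of $V$ are less than one, then $\det V$ is tame. If $V$ and $W$ are irreducible with different slopes, then every slope of $V\otimes W$ is the larger of the two. The depth of a supercuspidal representation of $GL_n(F)$ is the slope of its parameter.

\section{Local constants and close fields}\label{constants}

In this section we recall some properties of local constants. They hold over $F$ and over $L$, with $t$ in place of $\varpi$. Following \cite[\S5]{De73}, put
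\[
\epsilon(V)=\epsilon(\tfrac12,V,\psi),\qquad
\epsilon_0(V)=\epsilon(V)\det(-q^{-1/2}\Fr\mid V^I).
\]
Both are multiplicative in direct sums, and they agree if $V$ is totally wild. Since $\psi$ has level one,
\begin{equation}\label{gammaeps}
\gamma(s,V,\psi)=\epsilon_0(V)\,q^{(1/2-s)\Sw V}\prod_\alpha\frac{1-\alpha^{-1}q^{s}}{1-\alpha^{-1}q^{s-1}},
\end{equation}
where $\alpha$ runs over the eigenvalues of $\Fr$ on $V^I$. For unramified $X$ we have
\begin{equation}\label{unram}
\epsilon_0(V\otimes X)=\epsilon_0(V)^{\dim X}\det X(\Fr)^{\Sw V}.
\end{equation}
Two irreducible representations with a common constituent on $I$ are unramified twists of each other. Hence, by \eqref{unram}, \emph{the constant $\epsilon_0(V)$ of a tame $V$ depends only on $V|_I$.} For a tame character, $\epsilon_0(\chi)=q^{-1/2}\sum_{u\in k^\times}\chi(u)^{-1}\psi(u)$. In particular $\epsilon_0(1)=-q^{-1/2}$.

\begin{thm}[{\cite[Theorem 4.6]{DH81}}]\label{DH}
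Let $W$ be totally wild. There is a unique $c_W\in k^\times\varpi^{-\Sw W}$ such that
\[
\epsilon(U\otimes W)=\epsilon(W)^{\dim U}\det U(c_W)^{-1}
\]
whenever the slopes of $U$ are less than one and less than half the smallest slope of $W$.
\end{thm}

The element $c_W$ is already determined by the case where $U$ is a tame character, and $c_{W\oplus W'}=c_Wc_{W'}$. For $W$ totally wild and $U$ of slopes less than one, we define
\[
\delta(U,W)=\epsilon_0(U\otimes W)\,\epsilon(W)^{-\dim U}\det U(c_W).
\]
If every slope of $U$ is less than every slope of $W$, then \eqref{gammaeps} gives
\begin{equation}\label{defect}
\gamma(s,U\otimes W,\psi)=\delta(U,W)\,\gamma(s,W,\psi)^{\dim U}\det U(c_W)^{-1}.
\end{equation}

The next theorem is the case of $1$-close fields in \cite{De84}; see (3.5.1) and Propositions 3.6.1 and 3.7.1 there.

\begin{thm}[Deligne]\label{close}
Matching $\varpi$ with $t$ determines an isomorphism $W_F/I_F^1\cong W_L/I_L^1$, up to conjugation. It preserves Frobenius elements and the ramification filtration. On abelianizations it is the map $F^\times/(1+\mathfrak p)\to L^\times/(1+tk[[t]])$ that fixes $k^\times$ and sends $\varpi$ to $t$. Corresponding representations have the same $L$- and $\epsilon$-factors with respect to $\psi$.
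\end{thm}

We use Theorem \ref{close} to identify the representations of $W_F$ and $W_L$ whose slopes are less than one. The identification respects tensor products, $c_W$ and $\delta$.

For $b\in k$, let $\eta_b$ be the character of $L^\times$ that is trivial on $t$ and on $k^\times$, and satisfies $\eta_b(1+u_1t+u_2t^2+\cdots)=\psi(bu_1)$. For $b\in\bar k$, the same recipe defines a character $\eta_b$ of the Weil group of $k(b)((t))$. These characters are compatible with unramified base change, and $\eta_b\eta_{b'}=\eta_{b+b'}$. Every character of Swan conductor one has the form $\chi\eta_b$, with $\chi$ tame and $b\neq0$. Evaluating its Gauss sum gives
\begin{equation}\label{levelone}
\epsilon(\chi\eta_b)=\chi(b/t)^{-1},\qquad c_{\chi\eta_b}=b/t.
\end{equation}

Let $\mu_W(b)$ be the dimension of the subspace of $W$ on which $I^1$ acts by $\eta_b$. If $W$ has slope one, then $W$ is the sum of these subspaces over $b\in\bar k^\times$ \cite[\S8.5.7]{Ka88}. By Clifford theory, an irreducible $W$ of slope one is therefore of the form $\Ind_{W_{L'}}^{W_L}(\eta_b\otimes\rho_0)$ used in Theorem \ref{mainB}(ii). For any $W$ we put
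\[
P_W(t)=\prod_{b\in\bar k^\times}(1+t/b)^{\mu_W(b)}\in 1+tk[t].
\]
This polynomial is $1$ unless one of the slopes of $W$ equals one.

\section{The simple supercuspidal representations of $SO_{2\ell+1}$}\label{ssc}

In this section we state the facts about $\pi$ that we use. The Rankin--Selberg factor is normalized to agree with the Langlands--Shahidi factor. We label the simple supercuspidal representations $\pi_{a,\zeta}$, for $a\in k^\times$ and $\zeta\in\{\pm1\}$, by formula \eqref{adrian}. For their construction in every residue characteristic, see \cite[\S2.2]{AHKO}.

\begin{thm}[{\cite[Theorem 1.1(1) and Appendix A]{AHKO}}]\label{input}
The Langlands parameter $\varphi$ of a simple supercuspidal representation $\pi$ of $SO_{2\ell+1}(F)$ is an irreducible symplectic representation of $W_F$, of dimension $2\ell$ and Swan conductor one. If $\tau$ is a supercuspidal representation of $GL_n(F)$ with parameter $\rho$, then
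\[
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\varphi\otimes\rho,\psi).
\]
\end{thm}

The second assertion incorporates the local Langlands correspondence for general linear groups, which also gives $\gamma(s,\tau,\psi)=\gamma(s,\rho,\psi)$ and $\omega_\tau=\det\rho$. Theorem \ref{input} is proved within Arthur's classification. Our statements about $\pi$ depend on that classification only through this theorem, and Theorem \ref{mainC} does not depend on it.

By \eqref{adrian}, the parameter of $\pi_{a,\zeta}$ has slope $\frac{1}{2\ell}$ and satisfies
\begin{equation}\label{phidata}
\det\varphi=1,\qquad\epsilon(\varphi)=\zeta,\qquad c_\varphi=(-a\varpi)^{-1}.
\end{equation}

\section{The local Fourier transform}\label{fourier}

In this section we recall results of Laumon \cite{Lau87} and fix normalizations. Choose a prime $p'\neq p$ and an isomorphism $\overline{\mathbb Q}_{p'}\cong\mathbb C$. Sheaves are Weil sheaves on $\Gm=\mathrm{Spec}\,k[t,t^{-1}]$ unless otherwise stated. We write $\alpha^{\deg}$ for the geometrically constant sheaf of rank one on which $\Fr$ acts by $\alpha$, and $\cL(f)$ for the Artin--Schreier sheaf with trace function $\psi(f)$.

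For a sheaf $\cA$, let $\cA_0$ and $\cA_\infty$ be the semisimplified representations of the local Weil groups at $0$ and $\infty$. Thus $\cA_0$ is a representation of $W_L$. For a complex, these are virtual representations. We call $\cA$ \emph{admissible} if it is lisse on $\Gm$ and tame at $\infty$. By the Katz--Gabber theorem \cite[Theorem 1.5.6]{Ka86}, every representation of $W_L$ is $\cA_0$ for some admissible $\cA$. Also, every tame representation at $\infty$ comes from a lisse sheaf that is tame at both $0$ and $\infty$.

For lisse $\cA$ and $f\in k(t)^\times$, the reciprocity law reads
\begin{equation}\label{recip}
\det\cA_0(f)\,\det\cA_\infty(f)\prod_{v\in|\Gm|}\det(\Fr_v\mid\cA)^{v(f)}=1.
\end{equation}
It shows, for example, that $\cL(b/t)$ has local character $\eta_b$ at $0$. Its local character at $\infty$ is trivial.

For a constructible complex $K$ on $\Gm$, put
\[
h(K)=\sum_i(-1)^{i+1}[H^i_c(\mathbb G_{m,\bar k},K)],\qquad
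\Delta(K)=\det(-q^{-1/2}\Fr\mid h(K)).
\]
If $\cA$ is admissible, then $\dim h(\cA)=\Sw\cA_0$ by the Grothendieck--Ogg--Shafarevich formula. At each place $v$ we use the additive character attached to the form $dt/t$. At $0$ this is $\psi$. At $\infty$, in the coordinate $1/t$, it is $x\mapsto\psi(-x)$. The product formula \cite[Th\'eor\`eme 3.2.1.1]{Lau87} states that
\begin{equation}\label{product}
\Delta(K)=\epsilon_0(K_0)\,\epsilon_0(K_\infty)\prod_{v\in|\Gm|}\epsilon_v(K),
\end{equation}
where $\epsilon_v(K)$ is the local constant of $K\otimes(q^{-1/2})^{\deg}$ at $v$. It is $1$ where $K$ is lisse. For lisse $\cA$ we have \cite[(3.1.5.6)]{Lau87}
\begin{equation}\label{localtwist}
\epsilon_v(\cA\otimes K)=\epsilon_v(K)^{\mathrm{rk}\,\cA}\det(\Fr_v\mid\cA)^{a_v(K)}.
\end{equation}
Here $a_v(K)$ is the dimension plus the Swan conductor of the vanishing cycles of $K$ at $v$.

Fix a sign $\sigma=\pm1$. For admissible sheaves $\cA$ and $\cB$, let $\hA$ be the Fourier transform on $\Gm$, and $\vB$ the Fourier transform on $\mathbb A^1$, whose stalks at $y$ and $x$ are
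\begin{align*}
&H^1_c\bigl(\mathbb G_{m,\bar k},\cA\otimes\cL(\sigma t/y)\bigr)\otimes(-q^{-1/2})^{\deg},\\
&R\Gamma_c\bigl(\mathbb G_{m,\bar k},\cB\otimes\cL(\sigma x/t)\bigr)[1]\otimes(-q^{-1/2})^{\deg},
\end{align*}
respectively. In the first line the other cohomology groups vanish, because $\cA$ is tame at $\infty$. At rational points, the determinants of Frobenius on these stalks are $\Delta(\cA\otimes\cL(\sigma t/y))$ and $\Delta(\cB\otimes\cL(\sigma x/t))$. Once a transform has been formed, we call its coordinate $t$ again.

The following theorem collects the principle of stationary phase and the properties of the local Fourier transforms \cite[\S2.3, Th\'eor\`eme 2.4.3, Proposition 2.5.3.1]{Lau87}.

\begin{thm}[Laumon]\label{laumon}
Let $\cA$ and $\cB$ be admissible, with $\cA_0=V$ and $\cB_0=W$.
\begin{enumerate}
\item The sheaf $\hA$ is admissible, and $\Phi_\sigma V:=\hA_0$ depends only on $V$ and $\sigma$. It is Laumon's $\mathcal F^{(0,\infty')}V$, twisted by $(-q^{-1/2})^{\deg}$.
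\item The map $\Phi_\sigma$ is an additive bijection from the representations of $W_L$ onto those with slopes less than one. It preserves irreducibility and commutes with unramified twists. Moreover
\[
\Sw\,\Phi_\sigma V=\Sw V,\qquad\dim\Phi_\sigma V=\dim V+\Sw V.
\]
\item As a representation of the inertia group, $\hA_\infty$ is the sum of $\cA_\infty$ and $\Sw V$ copies of the trivial character.
\item Suppose that all slopes of $W$ are at least one. Then $\vB$ has rank $\Sw W$ and is lisse at $0$. At the closed point $v$ below $x\in\bar k^\times$, we have $a_v(\vB)=\mu_W(-\sigma x)$.
\item Suppose that all slopes of $W$ are greater than one, and that $\sigma=1$. Then $\vB$ is lisse on $\mathbb A^1$, and $\vB_\infty$ is the sum of a tame representation and a representation $\Psi W$ depending only on $W$. The latter is $\mathcal F^{(\infty,\infty')}W$, with the same twist as in (1).
\end{enumerate}
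\end{thm}

For (4), note that the vanishing cycles at $x$ are $\mathcal F^{(\infty,0')}(W\otimes\eta_{\sigma x})$. This transform kills slopes at least one. It sends a representation of slopes less than one, with dimension $r$ and Swan conductor $S$, to one of dimension $r-S$ and Swan conductor $S$.

We view $\Psi W$ as a representation of $W_L$ through the substitution $1/t\mapsto t$. We write $\Phi_\pm$ for $\Phi_{\pm1}$. The transform $\Phi$ of \S\ref{intro} is $\Phi_+$. By (2), $\Phi_\sigma^{-j}V$ is defined exactly when the slopes of $V$ are less than $\frac1j$. For a positive slope $r$, it replaces $\frac1r$ by $\frac1r-j$.

\section{The computation of $\epsilon_0(\Phi_\sigma V\otimes\Phi_{-\sigma}W)$}\label{both}

In this section we show that $\delta$ is invariant under the Fourier transform. We begin with a single representation. Part (2) of the lemma is a form of Laumon's determinant formula \cite[Th\'eor\`eme 3.5.1.1]{Lau87}. We include a proof in order to fix the signs.

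\begin{lem}\label{single}
Let $V$ be a representation of $W_L$.
\begin{enumerate}
\item If $V$ is totally wild, then $\epsilon(\Phi_\sigma V)=\epsilon(V)$ and $c_{\Phi_\sigma V}=(-\sigma)^{\Sw V}c_V$.
\item For all $u\in k^\times$, we have $\det\Phi_\sigma V(ut)=\epsilon_0(V)\det V(\sigma ut)$. In particular, $\det\Phi_\sigma V$ and $\det V$ agree on $k^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an admissible $\cA$ with $\cA_0=V$, and put $S=\Sw V$.

(1) Let $\cK$ be the Kummer sheaf whose trace function is a character $\chi$ of $k^\times$. Its local characters $\cK_0$ and $\cK_\infty$ are tame, and restrict to $\chi^{-1}$ and $\chi$ on $k^\times$. Put $g=q^{-1/2}\sum_{z\in k^\times}\chi(z)^{-1}\psi(z)$, so that $\epsilon_0(\cK_\infty)=\chi(-1)g$. The substitution $z=\sigma t/y$ and the K\"unneth formula give
\[
h(\hA\otimes\cK)=h(\cA\otimes\cK)\otimes(\chi(\sigma)g)^{\deg}.
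\]
Hence $\Delta(\hA\otimes\cK)=(\chi(\sigma)g)^S\Delta(\cA\otimes\cK)$. On the other hand, Theorem \ref{laumon}(3) gives
\[
\epsilon_0(\hA_\infty\otimes\cK_\infty)=(\chi(-1)g)^S\epsilon_0(\cA_\infty\otimes\cK_\infty).
\]
Dividing, and using \eqref{product}, we obtain
\[
\epsilon(\Phi_\sigma V\otimes\cK_0)=\chi(-\sigma)^S\epsilon(V\otimes\cK_0).
\]
Every tame character is an unramified twist of some $\cK_0$. By \eqref{unram}, the identity therefore holds for all tame characters, and (1) follows.

(2) Let $y\in k^\times$. The sheaf $\cL(\sigma t/y)$ is trivial at $0$. In the coordinate $1/t$, its character at $\infty$ is $\eta_{\sigma/y}$. We apply \eqref{product}, and evaluate the factor at $\infty$ by Theorem \ref{DH} and \eqref{levelone}. The additive character there is $\psi(-x)$, so
\[
\det(\Fr_y\mid\hA)=\epsilon_0(V)\det\cA_\infty(-\sigma t/y)^{-1}=\epsilon_0(V)\det V(-\sigma t/y).
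\]
The second equality is \eqref{recip}. Now apply \eqref{recip} to $\hA$ and $f=1-y/t$. Since $\det\hA$ is tame at $0$ and at $\infty$, we get
\[
\det(\Fr_y\mid\hA)=\det\Phi_\sigma V(1-y/t)^{-1}=\det\Phi_\sigma V(-t/y).
\]
Take $y=-1/u$.
\end{proof}

\begin{prop}\label{pairs}
For all representations $V$ and $W$ of $W_L$,
\begin{align*}
\epsilon_0(\Phi_\sigma V\otimes\Phi_{-\sigma}W)&=\epsilon_0(V\otimes W)\,\epsilon_0(V)^{\Sw W}\epsilon_0(W)^{\Sw V},\\
\Sw(\Phi_\sigma V\otimes\Phi_{-\sigma}W)&=\Sw(V\otimes W)+\Sw V\cdot\Sw W.
\end{align*}
\end{prop}

\begin{proof}
Choose admissible sheaves with $\cA_0=V$ and $\cB_0=W$. Put $S=\Sw V$ and $T=\Sw W$. Form $\hA$ with the sign $\sigma$ and $\hB$ with the sign $-\sigma$. Let $k_r$ be the extension of $k$ of degree $r$, and let $A,B,\widehat A,\widehat B$ be the four trace functions on $k_r^\times$. Orthogonality of additive characters gives
\[
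\sum_{y\in k_r^\times}\widehat A(y)\widehat B(y)=\sum_{x\in k_r^\times}A(x)B(x)-q^{-r}\sum_{x\in k_r^\times}A(x)\sum_{x\in k_r^\times}B(x).
\]
This holds for all $r$. By the trace formula, we get an equality of virtual Frobenius modules
\[
h(\hA\otimes\hB)=h(\cA\otimes\cB)+h(\cA)\otimes h(\cB)\otimes(q^{-1})^{\deg}.
\]
Comparing dimensions gives the second assertion. Comparing determinants gives
\[
\Delta(\hA\otimes\hB)=\Delta(\cA\otimes\cB)\,\Delta(\cA)^T\Delta(\cB)^S(-q^{-1/2})^{ST}.
\]
The representations at $\infty$ are tame, so their constants depend only on the action of inertia. By Theorem \ref{laumon}(3),
\[
\epsilon_0(\hA_\infty\otimes\hB_\infty)=\epsilon_0(\cA_\infty\otimes\cB_\infty)\,\epsilon_0(\cA_\infty)^T\epsilon_0(\cB_\infty)^S(-q^{-1/2})^{ST}.
\]
By \eqref{product}, the quotient of the last two identities is the first assertion.
\end{proof}

\begin{cor}\label{invariance}
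If $U$ has slopes less than one and $W$ is totally wild, then
\[
\delta(\Phi_\sigma U,\Phi_{-\sigma}W)=\delta(U,W).
\]
\end{cor}

\begin{proof}
Put $S=\Sw U$ and $T=\Sw W$. By Lemma \ref{single}(1), $c_{\Phi_{-\sigma}W}=\sigma^Tc_W$, and this lies in $k^\times t^{-T}$. Lemma \ref{single}(2) then gives
\[
\det\Phi_\sigma U(c_{\Phi_{-\sigma}W})=\epsilon_0(U)^{-T}\det U(c_W).
\]
We also have $\epsilon(\Phi_{-\sigma}W)^{-\dim\Phi_\sigma U}=\epsilon(W)^{-\dim U-S}$. The factors $\epsilon_0(U)^{-T}$ and $\epsilon(W)^{-S}$ cancel the two extra factors in Proposition \ref{pairs}.
\end{proof}

\section{The computation of $\epsilon(\Phi_\sigma V\otimes W)$}\label{one}

Corollary \ref{invariance} lets us raise the slopes of a pair until one of them reaches one. In this section we compute $\delta$ at that point.

\begin{prop}\label{base}
Let $V$ and $W$ be representations of $W_L$, and suppose that all slopes of $W$ are at least one. Then
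\[
\delta(\Phi_\sigma V,W)=\det V\bigl(P_W(\sigma t)\bigr)^{-1}.
\]
\end{prop}

\begin{proof}
Fix an admissible $\cB$ with $\cB_0=W$. Put $T=\Sw W$ and $P=P_W(\sigma t)$. Let $\cA$ be any admissible sheaf, and write $V=\cA_0$ and $S=\Sw V$. We first show that $\delta(\Phi_\sigma V,W)\det V(P)$ depends only on $\cA_\infty$.

Form $\hA$ and $\vB$ with the sign $\sigma$. Both $h(\hA\otimes\cB)$ and $h(\cA\otimes\vB)$ compute, with the same twist, the cohomology of $\cA(x)\otimes\cB(y)\otimes\cL(\sigma x/y)$ on $\Gm\times\Gm$. Therefore
\begin{equation}\label{fubini}
\Delta(\hA\otimes\cB)=\Delta(\cA\otimes\vB).
\end{equation}
By \eqref{product} and Theorem \ref{laumon}(3), the left side is
\[
\epsilon(\Phi_\sigma V\otimes W)\,\epsilon_0(\cA_\infty\otimes\cB_\infty)\,\epsilon_0(\cB_\infty)^S.
\]

We expand the right side by \eqref{product} as well. By Theorem \ref{laumon}(4), $\vB_0$ is unramified of dimension $T$, and its Frobenius determinant is $\Delta(\cB)=\epsilon(W)\epsilon_0(\cB_\infty)$. By \eqref{unram}, the factor at $0$ is
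\[
\epsilon_0(V)^T\epsilon(W)^S\epsilon_0(\cB_\infty)^S.
\]
Theorem \ref{laumon}(4) also says that $a_v(\vB)=v(P)$ for all $v\in|\Gm|$. By \eqref{localtwist} and \eqref{recip}, the factors at these points have product
\[
\det V(P)^{-1}\det\cA_\infty(P)^{-1}\prod_v\epsilon_v(\vB)^{\dim\cA_\infty}.
\]
The factor at $\infty$ is $\epsilon_0(\cA_\infty\otimes\vB_\infty)$. Thus \eqref{fubini} becomes
\[
\epsilon(\Phi_\sigma V\otimes W)=\epsilon_0(V)^T\epsilon(W)^S\det V(P)^{-1}\,\Xi,
\]
where $\Xi$ depends on $\cA$ only through $\cA_\infty$. By Lemma \ref{single}(2) and \eqref{recip},
\[
\det\Phi_\sigma V(c_W)=\epsilon_0(V)^{-T}\det V(\sigma^Tc_W)=\epsilon_0(V)^{-T}\det\cA_\infty(\sigma^Tc_W)^{-1}.
\]
Since $\dim\Phi_\sigma V=\dim\cA_\infty+S$, we conclude that
\[
\delta(\Phi_\sigma V,W)\det V(P)=\Xi\;\epsilon(W)^{-\dim\cA_\infty}\det\cA_\infty(\sigma^Tc_W)^{-1}.
\]
This depends only on $\cA_\infty$, as claimed.

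We may therefore replace $\cA$ by an admissible sheaf that has the same representation at $\infty$ and is tame at $0$. Then $V$ and $\Phi_\sigma V$ are tame. So $\det V(P)=1$, and $\delta(\Phi_\sigma V,W)=1$ by Theorem \ref{DH}.
\end{proof}

\begin{lem}\label{steep}
Suppose that all slopes of $W$ are greater than one. Then for $b\in k^\times$,
\[
\epsilon(\eta_b\otimes W)=\epsilon(W)\det\Psi W(1-bt)^{-1}.
\]
\end{lem}

\begin{proof}
Choose an admissible $\cB$ with $\cB_0=W$, and form $\vB$ with $\sigma=1$. For $x\in k$, formula \eqref{product} gives
\[
\det(\Fr_x\mid\vB)=\epsilon(\eta_x\otimes W)\,\epsilon_0(\cB_\infty).
\]
The sheaf $\det\vB$ is lisse on $\mathbb A^1$. Applying \eqref{recip} to it with $f=1-b/t$, we get
\[
\frac{\det(\Fr_b\mid\vB)}{\det(\Fr_0\mid\vB)}=\det\vB_\infty(1-b/t)^{-1}.
\]
The tame summand of $\vB_\infty$ does not contribute to the right side. The lemma now follows from Theorem \ref{laumon}(5).
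\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
By \eqref{defect}, we must show that $\delta(U,W)=1$. We may assume that $W$ is irreducible, of slope $r>\frac1N$. If $r\geq1$, then the slopes of $U$ are less than $\frac12\leq\frac r2$, and Theorem \ref{DH} applies.

Suppose that $r<1$. By Theorem \ref{close}, we may work over $L$. Let $j$ be the integer with $j<\frac1r\leq j+1$, so that $j+1\leq N$. We can write
\[
W=\Phi_-^jW',\qquad U=\Phi_+^{j+1}V,
\]
where $W'$ has slope $(\frac1r-j)^{-1}\geq1$. Corollary \ref{invariance} and Proposition \ref{base} give
\[
\delta(U,W)=\delta(\Phi_+V,W')=\det V(P_{W'}(t))^{-1}.
\]
If $\frac1r<j+1$, then $W'$ has slope greater than one, and $P_{W'}=1$. If $\frac1r=j+1$, then $j+2\leq N$. In that case $V$ has slopes less than one, so $\det V$ is trivial on $1+tk[[t]]$. In both cases $\delta(U,W)=1$.
\end{proof}

\section{The computation of $\gamma(s,\pi\times\tau,\psi)$}\label{computation}

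In this section $m=2\ell$, and $\varphi$ is the parameter of $\pi=\pi_{a,\zeta}$. We let $\tau$ be a supercuspidal representation of $GL_n(F)$ with parameter $\rho$ and depth $d$, and we put $S=\Sw\rho=nd$. By Theorem \ref{input}, the factor to be computed is $\gamma(s,\varphi\otimes\rho,\psi)$.

\begin{proof}[Proof of the formulas in Theorem \ref{mainA}]
If $d<\frac1{m+1}$, apply Theorem \ref{mainC} with $U=\rho$, $W=\varphi$ and $N=m+1$. If $d>\frac1{m-1}$, apply it with $U=\varphi$, $W=\rho$ and $N=m-1$. In both cases the result follows from \eqref{phidata}.
\end{proof}

For the rest of the section we assume that $\frac1{m+1}\leq d\leq\frac1{m-1}$. Since $m\geq4$, both $\varphi$ and $\rho$ have slope less than one. We view them as representations of $W_L$.

\begin{lem}\label{phieta}
Let $\eta=\lambda_\zeta\eta_{-1/a}$. Then $\varphi=\Phi_-^{m-1}\eta=\Phi_+^{m-1}\eta^{-1}$.
\end{lem}

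\begin{proof}
The representation $\Phi_\sigma^{1-m}\varphi$ is a character of Swan conductor one, say $\chi\eta_b$ with $\chi$ tame. We compare its invariants with \eqref{phidata}, using Lemma \ref{single} and \eqref{levelone}. Since $m-1$ is odd, $b/t=-\sigma c_\varphi$, so $b=\sigma/a$. Since $\det\varphi=1$, the character $\chi$ is trivial on $k^\times$. Finally, $\chi(t)=\epsilon(\chi\eta_b)=\zeta$. So $\chi=\lambda_\zeta$, which has order at most two.
\end{proof}

The next proposition reduces the gamma factor to a twist by a character.

\begin{prop}\label{reduction}
Suppose that $d<\frac1{m-1}$, and put $\rho^\flat=\Phi_+^{1-m}\rho$. Then $\gamma(s,\rho^\flat,\psi)=\gamma(s,\tau,\psi)$, and
\[
\gamma(s,\pi\times\tau,\psi)=\zeta^S\,\gamma(s,\tau,\psi)^{m-1}\,\gamma(s,\eta\otimes\rho^\flat,\psi).
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{single}(1). By the same lemma, every $\Phi_-^i\eta$ has constant $\zeta$ and Swan conductor one, and every $\Phi_+^i\rho^\flat$ has constant $\epsilon(\rho)$ and Swan conductor $S$. Applying Proposition \ref{pairs} $m-1$ times gives
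\begin{align*}
\epsilon_0(\varphi\otimes\rho)&=\epsilon_0(\eta\otimes\rho^\flat)\,(\zeta^S\epsilon(\rho))^{m-1},\\
\Sw(\varphi\otimes\rho)&=\Sw(\eta\otimes\rho^\flat)+(m-1)S.
\end{align*}
For an unramified character $\lambda$, the self-duality of $\varphi$ and Lemma \ref{phieta} give
\begin{align*}
\dim\Hom(\lambda,\varphi\otimes\rho)&=\dim\Hom\bigl(\Phi_+^{m-1}(\lambda\eta^{-1}),\Phi_+^{m-1}\rho^\flat\bigr)\\
&=\dim\Hom(\lambda,\eta\otimes\rho^\flat).
\end{align*}
So $\Fr$ has the same eigenvalues on $(\varphi\otimes\rho)^I$ and on $(\eta\otimes\rho^\flat)^I$. Now use \eqref{gammaeps}, noting that $\zeta^{m-1}=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
(i) Let $V=\Phi_+^{-m}\rho$. We have $P_\eta(t)=1-at$. By Lemma \ref{phieta}, Corollary \ref{invariance} and Proposition \ref{base},
\[
\delta(\rho,\varphi)=\delta(\Phi_+V,\eta)=\det V(1-at)^{-1}.
\]
The formula follows from \eqref{defect} and \eqref{phidata}.

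(ii) If $ab=1$, then $L'=L$ and $\eta\otimes\rho^\flat=\lambda_\zeta\otimes\rho_0$. Since $S=n/m$, the formula is Proposition \ref{reduction}.

Suppose that $b'=b-1/a$ is nonzero. Then $\eta_{-1/a}\otimes\rho^\flat$ is induced from $\eta_{b'}\otimes\rho_0$. It has slope one and Swan conductor $S$. By \eqref{unram}, Proposition \ref{reduction}, and the inductivity of local constants in dimension zero,
\[
\frac{\gamma(s,\pi\times\tau,\psi)}{\gamma(s,\tau,\psi)^m}
=\frac{\epsilon(\eta_{-1/a}\otimes\rho^\flat)}{\epsilon(\rho^\flat)}
=\frac{\epsilon(\eta_{b'}\otimes\rho_0)}{\epsilon(\eta_b\otimes\rho_0)}.
\]
We apply Proposition \ref{base} over $L'$, with $V=\Phi_+^{-1}\rho_0$ and $W=\eta_x$ for $x\in k(b)^\times$. By Lemma \ref{single}(2), $\det\rho_0(x)=\Theta(x)$. Hence
\[
\epsilon(\eta_x\otimes\rho_0)=\det\rho_0(x/t)^{-1}\,\Theta(1+t/x)^{-1}=\det\rho_0(t)\,\Theta(x+t)^{-1}.
\]
The ratio above is therefore $\Theta\bigl(\frac{b'+t}{b+t}\bigr)^{-1}$, as claimed.

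(iii) Here $\rho^\flat$ has slope greater than one, so $\Sw(\eta_{-1/a}\otimes\rho^\flat)=S$. By \eqref{unram} and Lemma \ref{steep},
\[
\gamma(s,\eta\otimes\rho^\flat,\psi)=\zeta^S\,\gamma(s,\tau,\psi)\det\Psi\rho^\flat(1+t/a)^{-1}.
\]
Substitute this in Proposition \ref{reduction}.

(iv) The representation $W=\Phi_+^{2-m}\rho$ has slope one, and
\[
P_W(-t)\equiv1-t\sum_ib_i^{-1}\pmod{t^2}.
\]
By Corollary \ref{invariance} and Proposition \ref{base},
\[
\delta(\varphi,\rho)=\delta(\Phi_-\eta,W)=\eta(P_W(-t))^{-1}=\psi\Bigl(-a^{-1}\sum_ib_i^{-1}\Bigr).
\]
The formula follows from \eqref{defect}, since $\det\varphi=1$.
\end{proof}

\section{Sharpness}\label{sharp}

In this section we evaluate our formulas on simple supercuspidal twists, and show that the bounds in Theorem \ref{mainA} cannot be moved. We keep the notation $m=2\ell$.

Let $\tau$ be a simple supercuspidal representation of $GL_n(F)$, with $n\geq2$. Its parameter $\rho$ is irreducible with Swan conductor one. By Theorem \ref{DH}, there are $a'\in k^\times$ and $\zeta'\in\mathbb C^\times$ such that
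\[
\gamma(s,\tau\times\chi,\psi)=\zeta'\,\chi\bigl((-1)^{n-1}a'\varpi\bigr)\,q^{1/2-s}
\]
for all tame characters $\chi$ (compare \cite{AL16}). Let $\nu$ be the tame character that agrees with $\omega_\tau$ on $k^\times$ and has $\nu(a'\varpi)=\zeta'$. As in Lemma \ref{phieta}, Lemma \ref{single} and \eqref{levelone} give
\begin{equation}\label{simplerho}
\rho=\Phi_+^{n-1}(\nu\eta_{1/a'}).
\end{equation}
Conversely, \eqref{simplerho} shows that every $a'\in k^\times$ occurs.

\begin{cor}\label{simple}
With this notation, and with $Q=q^{1/2-s}$,
\[
\gamma(s,\pi_{a,\zeta}\times\tau,\psi)=
\begin{cases}
(\zeta'Q)^m & \text{if } n\leq m-2,\\
(\zeta'Q)^m\,\psi(-a'/a) & \text{if } n=m-1,\\
(\zeta'Q)^m\,\omega_\tau(1-a'/a)^{-1} & \text{if } n=m,\ a'\neq a,\\
\zeta\,(\zeta'Q)^{m-1}\,\gamma(s,\lambda_\zeta\nu,\psi) & \text{if } n=m,\ a'=a,\\
\omega_\tau(-a\varpi)\,(\zeta Q)^n\,\psi(a/a') & \text{if } n=m+1,\\
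\omega_\tau(-a\varpi)\,(\zeta Q)^n & \text{if } n\geq m+2.
\end{cases}
\]
In the third line, $1-a'/a$ is computed in $k^\times$.
\end{cor}

\begin{proof}
The depth of $\tau$ is $\frac1n$, so the first and last lines follow from the formulas of Theorem \ref{mainA}. For the others we insert \eqref{simplerho} in Theorem \ref{mainB}. If $n=m-1$, we use (iv) with $r=1$ and $b_1=1/a'$. If $n=m$, we use (ii) with $b=1/a'$ and $\rho_0=\nu$. Here $\Theta$ is tame, and agrees with $\omega_\tau$ on $k^\times$ by Lemma \ref{single}(2). If $n=m+1$, we use (i) with $\Theta=\nu\eta_{1/a'}$.
\end{proof}

Since $\psi$ is nontrivial on $k$, we can choose $a'$ with $\psi(-a'/a)\neq1$, and we can choose $a'$ with $\psi(a/a')\neq1$. The cases $n=m-1$ and $n=m+1$ thus prove the last assertion of Theorem \ref{mainA}. They also show that neither strict inequality in Theorem \ref{mainC} can be relaxed.

We end by showing that the correction in Theorem \ref{mainB}(i) can be any function of $a$ with values in the $p$-power roots of unity.

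\begin{prop}\label{universal}
Let $f$ be a function from $k^\times$ to the complex roots of unity of $p$-power order. There exist $n$ and a supercuspidal representation $\tau$ of $GL_n(F)$, with depth in $[\frac1{m+1},\frac1m)$, such that for all $a$ and $\zeta$,
\[
\gamma(s,\pi_{a,\zeta}\times\tau,\psi)=f(a)\,\omega_\tau(-a\varpi)\,(\zeta q^{1/2-s})^n.
\]
\end{prop}

\begin{proof}
The pro-$p$ group $U^1=1+tk[[t]]$ is torsion-free and is not topologically finitely generated. Suppose that $\prod_{a\in k^\times}(1-at)^{e_a}$ is a $p$-th power, where $e_a\in\mathbb Z_p$. Its logarithmic derivative $-\sum_a e_aa/(1-at)$ then vanishes, so every $e_a$ is divisible by $p$. It follows that the elements $1-at$ form a $\mathbb Z_p$-basis of a proper closed subgroup of $U^1$.

Hence there is a character $\Theta$ of $L^\times$, nontrivial on $U^1$, with $\Theta(1-at)=f(a)^{-1}$ for all $a$. Let $S\geq1$ be its Swan conductor. Then $\rho=\Phi_+^m\Theta$ is irreducible, of dimension $n=mS+1$ and slope $\frac{S}{mS+1}\in[\frac1{m+1},\frac1m)$. View $\rho$ as a representation of $W_F$, and let $\tau$ be the corresponding supercuspidal representation. Theorem \ref{mainB}(i) gives the result.
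\end{proof}

\begin{thebibliography}{AHKO}

\bibitem[AS10]{AS10} A.~Abbes and T.~Saito, \emph{Local Fourier transform and epsilon factors}, Compos. Math. 146 (2010); arXiv:0809.0180.

\bibitem[Adr16]{Adr16} M.~Adrian, \emph{On the Langlands parameter of a simple supercuspidal representation: odd orthogonal groups}, arXiv:1501.07500.

\bibitem[AHKO]{AHKO} M.~Adrian, G.~Henniart, E.~Kaplan and M.~Oi, \emph{Simple supercuspidal $L$-packets of split special orthogonal groups over dyadic fields}, arXiv:2305.09076.

\bibitem[AHL26]{AHL26} M.~Adrian, M.~Horzepa and D.~C.~Luo, \emph{Local converse theorems for $k$-middle supercuspidal representations of $p$-adic $GL(kn)$}, arXiv:2610.24918.

\bibitem[AL16]{AL16} M.~Adrian and B.~Liu, \emph{Some results on simple supercuspidal representations of $GL_n(F)$}, J. Number Theory 160 (2016), 117--147.

\bibitem[BH14]{BH14} C.~J.~Bushnell and G.~Henniart, \emph{Langlands parameters for epipelagic representations of $GL_n$}, Math. Ann. 358 (2014), 433--463.

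\bibitem[De73]{De73} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 501--597.

\bibitem[De84]{De84} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem[DH81]{DH81} P.~Deligne and G.~Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981), 89--118.

\bibitem[Det15]{Det15} M.~Dettweiler, \emph{On the $\ell$-adic Fourier transform and the determinant of the middle convolution}, arXiv:1501.07807.

\bibitem[GL4]{GL4} \emph{Local constructions for the local Langlands correspondence for $GL_4$}, arXiv:2612.31387.

\bibitem[GR10]{GR10} B.~H.~Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. 154 (2010), 431--508.

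\bibitem[Hen88]{Hen88} G.~Henniart, \emph{La conjecture de Langlands locale num\'erique pour $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 497--544.

\bibitem[IT23]{IT23} N.~Imai and T.~Tsushima, \emph{Local Galois representations of Swan conductor one}, Pacific J. Math. 326 (2023).

\bibitem[Ka86]{Ka86} N.~M.~Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986), no.~4, 69--106.

\bibitem[Ka88]{Ka88} N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.

\bibitem[Lau87]{Lau87} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem[LS26]{LS26} D.~C.~Luo and S.~Stevens, \emph{The local Langlands correspondence for middle supercuspidal representations of $p$-adic $GL(2n)$}, arXiv:2608.20225.

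\bibitem[Oi19]{Oi19} M.~Oi, \emph{Endoscopic lifting of simple supercuspidal representations of $SO_{2n+1}$ to $GL_{2n}$}, Amer. J. Math. 141 (2019); arXiv:1602.03453.

\bibitem[PS08]{PS08} V.~Paskunas and S.~Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. 130 (2008); arXiv:math/0603051.

\bibitem[Sou93]{Sou93} D.~Soudry, \emph{Rankin--Selberg convolutions for $SO_{2\ell+1}\times GL_n$: local theory}, Mem. Amer. Math. Soc. 105 (1993), no.~500.

\end{thebibliography}

\end{document}
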